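\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{A Short Proof of Uniqueness in the Calder\'on Problem\\ with Partial Data for $C^1\cap H^{3/2}$ Conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of G.~Zhang's theorem on the partial data Calder\'on problem for $C^1\cap H^{3/2}$ conductivities in dimension $n\ge3$. The two conductivities are smoothed so that the smoothings coincide near the boundary. One complex geometrical optics solution and the Carleman estimate for the Dirichlet Laplacian then suffice.
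\end{abstract}

\noindent{\bf MR Subject Classification:} 35R30.

\section{Introduction}

Calder\'on \cite{Cal} asked whether the conductivity inside a body can be found from voltages and currents measured on its surface. This is the mathematical question behind electrical impedance tomography, where often only part of the surface can be reached.

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain with $C^2$ boundary and outer unit normal $\nu$, and let $\gamma\in C^1(\bar\Omega)$ be positive. A boundary voltage $f\in H^{1/2}(\partial\Omega)$ induces the potential $u\in H^1(\Omega)$ with
\begin{equation}\label{cond}
\dv(\gamma\nabla u)=0\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=f.
\end{equation}
The measurements are encoded in the Dirichlet-to-Neumann map $\Lambda_\gamma f=\gamma\partial_\nu u|_{\partial\Omega}$.

With data on the whole boundary, Sylvester and Uhlmann \cite{SU} proved uniqueness for smooth $\gamma$ by means of complex geometrical optics (CGO) solutions. Conductivities with about $3/2$ derivatives were treated in \cite{Br,PPU}. Haberman and Tataru \cite{HT} reached $C^1$, using Bourgain-type spaces and averaging, and Caro and Rogers \cite{CR} reached all Lipschitz conductivities.

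To describe partial data, fix $\eta\in S^{n-1}$ and $\epsilon>0$, and put
\[
\partial\Omega_+=\{x\in\partial\Omega:\nu(x)\cdot\eta\ge0\},\qquad
\Gamma=\{x\in\partial\Omega:\nu(x)\cdot\eta<\epsilon\}.
\]
Bukhgeim and Uhlmann \cite{BU} proved uniqueness for $C^2$ conductivities from currents measured on $\Gamma$. Knudsen \cite{Kn} lowered the regularity to $W^{3/2+\delta,2n}$, $\delta>0$. The result we reprove is Zhang's \cite[Theorem 1.1]{Zh}.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$, $n\ge3$, be a bounded domain with $C^2$ boundary, and let $\gamma_1,\gamma_2\in C^1(\bar\Omega)\cap H^{3/2}(\Omega)$ be positive on $\bar\Omega$. Assume that $\gamma_1=\gamma_2$ and $\partial_\nu\gamma_1=\partial_\nu\gamma_2$ on $\partial\Omega_+$, and that
\begin{equation}\label{data}
\Lambda_{\gamma_1}f|_\Gamma=\Lambda_{\gamma_2}f|_\Gamma\qquad\text{for all }f\in H^{1/2}(\partial\Omega).
\end{equation}
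Then $\gamma_1=\gamma_2$ in $\Omega$.
\end{theorem}

Under slightly stronger regularity assumptions, Lai \cite{Lai} proved stability, and Rodriguez \cite{Ro} and Krupchyk and Uhlmann \cite{KU} treated the measurement sets of Kenig, Sj\"ostrand and Uhlmann \cite{KSU}.

The papers \cite{Kn,Zh,Lai,Ro,KU} follow \cite{PPU} in conjugating each equation by a smoothing of $\gamma_j^{1/2}$, and so do we. In those papers the two smoothings differ on $\partial\Omega$, so the difference of the conjugated solutions does not vanish there. This forces a Carleman estimate with general boundary terms, and each such term has to be controlled through traces of the CGO remainders.

Our main observation is that the smoothings can be made \emph{equal} near $\partial\Omega$ at no cost: before mollifying, replace $\gamma_2$ by $\gamma_1$ in a layer as thin as the mollifier. The difference of the conjugated solutions then has zero Dirichlet data, and zero Neumann data on $\Gamma$. The original estimate of \cite{BU} applies to it, and no trace estimate or quantitative $H^2$ bound for a remainder is needed. We then test the equation for this difference against a plane wave, in the spirit of \cite{Na}. This removes the second CGO solution and the bilinear integral identity. As in \cite{Kn,Ro,KU}, no Bourgain spaces or averaging are needed. We also give a short proof of the boundary determination on $\Gamma$, which is used implicitly in \cite{Zh}.

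Section 2 contains the boundary determination and the smoothing. The CGO solution is built in Section 3, the Carleman estimate is proved in Section 4, and Section 5 proves Theorem \ref{main}.

\section{Preliminary Results}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Besides textbook facts about Sobolev spaces and the Fourier transform, we use only $H^2$ regularity \cite[Theorem 8.12]{GT}: if $\gamma\in C^1(\bar\Omega)$ is positive, $F\in L^2(\Omega)$ and $g\in H^2(\Omega)$, then the solution $u\in g+H^1_0(\Omega)$ of $\dv(\gamma\nabla u)=F$ satisfies $\|u\|_{H^2}\le C(\|F\|_2+\|g\|_{H^2})$. The hypotheses of Theorem \ref{main} are in force throughout.

Results like the first lemma go back to Kohn and Vogelius \cite{KV} and Alessandrini \cite{Al}; for $C^1$ conductivities see the appendix, written with Brown, to \cite{GZ}. Our proof combines the usual comparison of energies with compactness, and needs no special solutions.

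\begin{lemma}\label{bdry}
We have $\gamma_1=\gamma_2$ and $\nabla\gamma_1=\nabla\gamma_2$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
Put $\beta=\gamma_1-\gamma_2$. Since $\partial\Omega=\partial\Omega_+\cup\Gamma$, it suffices to show that $\beta=\partial_\nu\beta=0$ on the relatively open set $\Gamma$. Suppose not. After exchanging the indices if necessary, there is $x_0\in\Gamma$ such that either $\beta(x_0)>0$, or $\beta|_\Gamma=0$ and $\partial_\nu\beta(x_0)<0$. Let $d\in C^2(\bar\Omega)$ equal the distance to $\partial\Omega$ near $\partial\Omega$. In both cases there are $c>0$ and a ball $B$ centered at $x_0$, with $B\cap\partial\Omega\subset\Gamma$, such that $\beta\ge2c\gamma_1d$ in $B\cap\Omega$. Choose a smooth $\chi\ge0$ that vanishes on a smaller concentric ball $B'$ and is so large outside $B$ that
\[
\rho=cd-\chi\quad\text{satisfies}\quad 2\gamma_1\rho\le\beta\ \text{ in all of }\Omega .
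\]

Let $f$ be the restriction to $\partial\Omega$ of a real function in $C_c^\infty(B')$, and let $u$ solve \eqref{cond} with $\gamma=\gamma_1$. By \eqref{data} and the Dirichlet principle,
\[
\int_\Omega\gamma_1|\nabla u|^2=\langle\Lambda_{\gamma_1}f,f\rangle=\langle\Lambda_{\gamma_2}f,f\rangle\le\int_\Omega\gamma_2|\nabla u|^2 .
\]
On the support of $f$ we have $\rho=0$ and $\partial_\nu\rho=-c$. Testing \eqref{cond} with $\rho u\in H^1_0(\Omega)$ and integrating by parts, we get
\[
0\ge\int_\Omega\beta|\nabla u|^2\ge2\int_\Omega\gamma_1\rho|\nabla u|^2
=-\int_\Omega\gamma_1\nabla\rho\cdot\nabla(u^2)
=c\int_{\partial\Omega}\gamma_1f^2+\int_\Omega u^2\dv(\gamma_1\nabla\rho).
\]
Thus $\|f\|_{L^2(\partial\Omega)}\le C\|u\|_2$. On the other hand, if $z\in H^2\cap H^1_0(\Omega)$ solves $\dv(\gamma_1\nabla z)=u$, then
\[
\|u\|_2^2=\int_{\partial\Omega}f\gamma_1\partial_\nu z\le C\|f\|_{H^{-1/2}(\partial\Omega)}\|z\|_{H^2}\le C\|f\|_{H^{-1/2}(\partial\Omega)}\|u\|_2 .
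\]
Hence $\|f\|_{L^2(\partial\Omega)}\le C\|f\|_{H^{-1/2}(\partial\Omega)}$ on an infinite-dimensional space of functions $f$. This contradicts the compactness of the embedding $L^2(\partial\Omega)\subset H^{-1/2}(\partial\Omega)$.
\end{proof}

From now on,
\[
\phi_j=\tfrac12\log\gamma_j,\qquad b=\phi_1-\phi_2,
\]
and $s\ge1$ is a parameter tending to infinity. We call a family $m_s$ of functions or vector fields \emph{negligible} if
\[
\|m_s\|_\infty=o(1)\qquad\text{and}\qquad\|m_s\|_2=o(s^{-1/2}).
\]

\begin{lemma}\label{smooth}
There are real functions $\psi_1,\psi_2\in C^\infty(\R^n)$, depending on $s$, such that
\begin{itemize}
\item[(i)] $\psi_1=\psi_2$ in a neighborhood of $\partial\Omega$;
\item[(ii)] $\psi_j\to\phi_j$ in $C^1(\bar\Omega)$;
\item[(iii)] $\nabla(\psi_j-\phi_j)$ and $s^{-1}\Delta\psi_j$ are negligible.
\end{itemize}
\end{lemma}

\begin{proof}
Multiplication by $1/\gamma_j\in C^1(\bar\Omega)$ preserves $H^{1/2}(\Omega)$, so $\phi_j\in C^1(\bar\Omega)\cap H^{3/2}(\Omega)$. Extend each $\phi_j$ to a function in $C^1_c(\R^n)\cap H^{3/2}(\R^n)$. The usual reflection $3v(x',-x_n)-2v(x',-2x_n)$ in boundary charts does this, since it is bounded on $C^1$, $H^1$ and $H^2$, and hence on $H^{3/2}$. The two extensions need not agree outside $\Omega$.

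We first recall the standard mollifier estimates. Let $A=\nabla\phi_j$ and $\delta_yA=A(\cdot-y)-A$. As $y\to0$,
\[
\|\delta_yA\|_{L^\infty(\R^n)}=o(1),\qquad
\frac{\|\delta_yA\|_{L^2(\R^n)}^2}{|y|}=C\int\frac{|e^{-iy\cdot\xi}-1|^2}{|y|}\,|\hat A(\xi)|^2\,d\xi=o(1).
\]
The first holds by uniform continuity. The second holds by dominated convergence, because the last quotient is at most $2|\xi|$ and $A\in H^{1/2}$. Take a real $\Psi\in C_c^\infty(B(0,1))$ with $\int\Psi=1$, and put $\Psi_s(x)=s^n\Psi(sx)$. Then
\[
\nabla(\Psi_s*\phi_j-\phi_j)=\int\Psi(y)\,\delta_{y/s}A\,dy,\qquad
s^{-1}\Delta(\Psi_s*\phi_j)=\int\nabla\Psi(y)\cdot\delta_{y/s}A\,dy .
\]
By Minkowski's inequality, the functions $\Psi_s*\phi_j$ satisfy (ii) and (iii).

To obtain (i), let $N_t=\{x\in\R^n:\operatorname{dist}(x,\partial\Omega)<t\}$ and set
\[
\psi_1=\Psi_s*\phi_1,\qquad \psi_2=\Psi_s*\phi_2+h,\qquad h=\Psi_s*(b\,\mathbf 1_{N_{2/s}}).
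\]
In $N_{1/s}$ we have $h=\Psi_s*b$, which gives (i). By Lemma \ref{bdry}, the $C^1$ function $b$ vanishes on $\partial\Omega$ together with its gradient, so $\sup_{N_{2/s}}|b|=o(1/s)$. Therefore $\|\partial^\alpha h\|_\infty=o(s^{|\alpha|-1})$ for each $\alpha$. Moreover, $h$ vanishes outside $N_{3/s}$, a set of measure $O(1/s)$. So $\nabla h$ and $s^{-1}\Delta h$ are negligible, and adding $h$ preserves (ii) and (iii).
\end{proof}

\section{CGO Solutions}

Fix orthonormal vectors $\omega,\theta\in\R^n$ and put
\[
\zeta=s(\omega+i\theta),\qquad \Delta_\zeta=\Delta+2\zeta\cdot\nabla,\qquad \tn{v}=s\|v\|_2+\|\nabla v\|_2 .
\]
The conductivity equation for $\gamma_j$ reads $\Delta u+2\nabla\phi_j\cdot\nabla u=0$. Since $\zeta\cdot\zeta=0$, for $v\in H^2(\Omega)$ the function $u=e^{x\cdot\zeta-\psi_j}v$ solves it if and only if
\begin{equation}\label{conj}
\Delta_\zeta v=E_jv,
\end{equation}
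where
\[
E_jv=2\nabla(\psi_j-\phi_j)\cdot(\nabla v+\zeta v)+q_jv,\qquad
q_j=\Delta\psi_j+2\nabla\phi_j\cdot\nabla\psi_j-|\nabla\psi_j|^2 .
\]
By Lemma \ref{smooth}, $|E_jv|\le m_s\,(s|v|+|\nabla v|)$ pointwise, with $m_s$ negligible and independent of $v$. H\"older's inequality gives
\begin{equation}\label{E}
\|E_jv\|_2\le o(1)\tn v,\qquad \|E_jv\|_1\le o(s^{-1/2})\tn v,\qquad \|E_j1\|_2=o(s^{1/2}).
\end{equation}

We solve \eqref{conj} by a Neumann series, as in \cite{SU,Kn,Ro}, using H\"ahner's periodic inverse of $\Delta_\zeta$ \cite{Ha}. A remainder bound of the same strength appears in \cite{KU}.

\begin{lemma}\label{cgo}
For large $s$ there is $r\in H^2(\Omega)$ with $\Delta_\zeta(1+r)=E_2(1+r)$ and $\tn r=o(s^{1/2})$.
\end{lemma}

\begin{proof}
Choose coordinates with $\omega=e_1$ and a cube $Q=(-R,R)^n\supset\bar\Omega$. The functions $e^{ix\cdot\xi}$ with $\xi\in\frac\pi R(\mathbb Z^n+\frac12e_1)$ form an orthogonal basis of $L^2(Q)$. The operator $\Delta_\zeta$ multiplies them by
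\[
p(\xi)=-|\xi|^2-2s\,\theta\cdot\xi+2is\xi_1 .
\]
We always have $|p(\xi)|\ge2s|\xi_1|\ge\pi s/R$, and $|p(\xi)|\ge|\xi|^2/2$ if $|\xi|\ge4s$. Hence $s+|\xi|\le C|p(\xi)|$. Given $F\in L^2(\Omega)$, extend it by zero to $Q$, divide its Fourier coefficients by $p$, and restrict to $\Omega$. This defines a linear map $G:L^2(\Omega)\to H^2(\Omega)$ with $\Delta_\zeta GF=F$ and $\tn{GF}\le C\|F\|_2$.

By \eqref{E}, the norm of $E_2G$ on $L^2(\Omega)$ is $o(1)$. For large $s$ we may therefore take $r=G(I-E_2G)^{-1}E_21$. Then $\Delta_\zeta r=E_2r+E_21$ and $\tn r\le C\|E_21\|_2=o(s^{1/2})$.
\end{proof}

\section{Carleman Estimate}

The next lemma is the estimate of Bukhgeim and Uhlmann \cite{BU}, with the gradient included. It involves only the Laplacian.

\begin{lemma}\label{carl}
There is $c>0$, depending only on $\Omega$, such that for all $s\ge1$ and $w\in H^2\cap H^1_0(\Omega)$,
\[
c\,\tn w^2+2s\int_{\partial\Omega}(\nu\cdot\omega)|\partial_\nu w|^2\le\|\Delta_\zeta w\|_2^2 .
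\]
\end{lemma}

\begin{proof}
Put $z=e^{isx\cdot\theta}w$ and $\partial_\omega=\omega\cdot\nabla$. Then $\tn w\le2\tn z$, $|\partial_\nu z|=|\partial_\nu w|$ on $\partial\Omega$, and $e^{isx\cdot\theta}\Delta_\zeta w=(\Delta+s^2)z+2s\partial_\omega z$. The cross term is a divergence:
\[
2\Re\big((\Delta+s^2)z\;\partial_\omega\bar z\big)=\dv\big(2\Re(\partial_\omega\bar z\,\nabla z)-|\nabla z|^2\omega+s^2|z|^2\omega\big).
\]
Since $z=0$ and $\nabla z=(\partial_\nu z)\nu$ on $\partial\Omega$, it follows that
\[
\|\Delta_\zeta w\|_2^2=\|(\Delta+s^2)z\|_2^2+4s^2\|\partial_\omega z\|_2^2+2s\int_{\partial\Omega}(\nu\cdot\omega)|\partial_\nu z|^2 .
\]
The first two terms on the right control $\tn z^2$. Indeed, $\|z\|_2\le C\|\partial_\omega z\|_2$ by Poincar\'e's inequality, and
\[
\|\nabla z\|_2^2=s^2\|z\|_2^2-\Re\int_\Omega\bar z\,(\Delta+s^2)z\le2s^2\|z\|_2^2+\|(\Delta+s^2)z\|_2^2 .\qedhere
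\]
\end{proof}

\section{The Uniqueness Proof}

Fix a unit vector $\omega$ with $|\omega-\eta|\le\epsilon/2$ and a vector $k\in\R^n$ orthogonal to $\omega$. Since $n\ge3$, we can choose $\theta$ orthogonal to both. Then
\begin{equation}\label{geom}
\zeta\cdot k=0,\qquad \nu\cdot\omega\ge\epsilon/2\ \text{ on }\partial\Omega\setminus\Gamma .
\end{equation}

With $r$ from Lemma \ref{cgo}, the function $u_2=e^{x\cdot\zeta-\psi_2}(1+r)$ solves the conductivity equation for $\gamma_2$. Let $u_1\in H^2(\Omega)$ solve the equation for $\gamma_1$ with $u_1=u_2$ on $\partial\Omega$. Define $w\in H^2(\Omega)$ by
\[
u_1=e^{x\cdot\zeta-\psi_1}(1+r+w).
\]
Subtracting the two equations \eqref{conj} gives
\begin{equation}\label{w}
\Delta_\zeta w=(E_1-E_2)1+(E_1-E_2)r+E_1w .
\end{equation}

\begin{lemma}\label{small}
As $s\to\infty$, we have $\tn w=o(s^{1/2})$ and $\|\partial_\nu w\|_{L^2(\partial\Omega)}=o(1)$.
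\end{lemma}

\begin{proof}
By Lemma \ref{smooth}(i), $w=e^{\psi_1-x\cdot\zeta}(u_1-u_2)$ near $\partial\Omega$. Hence $w=0$ on $\partial\Omega$. By \eqref{data} and the equality $\gamma_1=\gamma_2$ on $\partial\Omega$, also $\partial_\nu w=0$ on $\Gamma$. Apply Lemma \ref{carl}, using \eqref{geom} on the left, and \eqref{w}, \eqref{E} and Lemma \ref{cgo} on the right:
\[
c\,\tn w^2+\epsilon s\|\partial_\nu w\|_{L^2(\partial\Omega)}^2\le\|\Delta_\zeta w\|_2^2\le o(s)+o(1)\tn w^2 .
\]
For large $s$ the last term is absorbed by the left side.
\end{proof}

\subsection*{The Proof of Theorem \ref{main}}

We integrate \eqref{w} against $e^{-ix\cdot k}$. Since $w|_{\partial\Omega}=0$ and $\zeta\cdot k=0$, Green's formula and Lemma \ref{small} give
\[
\int_\Omega e^{-ix\cdot k}\Delta_\zeta w=\int_{\partial\Omega}e^{-ix\cdot k}\partial_\nu w-|k|^2\int_\Omega e^{-ix\cdot k}w\longrightarrow0 .
\]
The last two terms of \eqref{w} tend to zero in $L^1(\Omega)$, by \eqref{E} and Lemmas \ref{cgo} and \ref{small}. Therefore
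\[
\int_\Omega e^{-ix\cdot k}(E_1-E_2)1=\int_\Omega e^{-ix\cdot k}\big(2\zeta\cdot\nabla(\psi_1-\psi_2-b)+q_1-q_2\big)\longrightarrow0 .
\]
The term containing $\zeta$ integrates to zero, because $\psi_1-\psi_2-b$ vanishes on $\partial\Omega$ and $\zeta\cdot k=0$. In $q_1-q_2$ we integrate $\Delta(\psi_1-\psi_2)$ by parts twice, with no boundary terms by Lemma \ref{smooth}(i). Letting $s\to\infty$ and using Lemma \ref{smooth}(ii), we obtain
\begin{equation}\label{four}
\int_\Omega e^{-ix\cdot k}\big(-|k|^2b+|\nabla\phi_1|^2-|\nabla\phi_2|^2\big)\,dx=0 .
\end{equation}

The rest is the standard argument of \cite{BU,Kn,Zh}. Identity \eqref{four} holds for every $k$ orthogonal to some unit vector $\omega$ with $|\omega-\eta|\le\epsilon/2$. These $k$ fill a neighborhood of any nonzero $k_0\perp\eta$: take for $\omega$ the normalized projection of $\eta$ onto $k^\perp$. The left side of \eqref{four} is real analytic in $k$, so it vanishes for all $k\in\R^n$. It is the Fourier transform of $\Delta(\mathbf 1_\Omega b)+\mathbf 1_\Omega(|\nabla\phi_1|^2-|\nabla\phi_2|^2)$. Hence
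\[
\Delta b+\nabla(\phi_1+\phi_2)\cdot\nabla b=0\quad\text{weakly in }\Omega .
\]
Testing with $e^{\phi_1+\phi_2}b\in H^1_0(\Omega)$ gives $\int_\Omega e^{\phi_1+\phi_2}|\nabla b|^2=0$. Since $b=0$ on $\partial\Omega$, we conclude that $b=0$, that is, $\gamma_1=\gamma_2$. \qed

\end{document}
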